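\documentclass[reqno,11pt]{article}
\usepackage[hmargin=3cm,vmargin=1in,a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\grad}{\nabla}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\er}{\mathrm{e}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{Payne's conjecture for buckling eigenvalues in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Payne's conjecture asserts that the $k$-th buckling eigenvalue of a clamped plate is never below the $(k+1)$-th Dirichlet eigenvalue of the Laplacian. We prove it for every bounded open set in $\R^d$ and every $k$, even or odd, provided that $d\geq Ck^4$ with an absolute constant $C$. We also prove it for all indices on solids of revolution of large dimension, and on circular sets in $\C^n$.
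\end{abstract}

\section{Introduction and main results}

Let $\Om\subset\R^d$, $d\geq2$, be a bounded open set. We compare the eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$ of the Dirichlet problem
\[
-\Delta\varphi=\lambda\varphi,\qquad \varphi\in H_0^1(\Om),
\]
with the eigenvalues $\Lambda_1\leq\Lambda_2\leq\cdots$ of the buckling problem
\[
\Delta^2u+\Lambda\Delta u=0,\qquad u\in H_0^2(\Om).
\]
Nothing is assumed about the boundary or the connectedness of $\Om$. Multiplicities are counted, so that
\begin{equation}\label{eq:minmax}
\lambda_k=\min_{\substack{L\subset H_0^1(\Om)\\ \dim L=k}}\ \max_{0\neq\varphi\in L}
\frac{\int_\Om|\grad\varphi|^2}{\int_\Om|\varphi|^2},
\qquad
\Lambda_k=\min_{\substack{L\subset H_0^2(\Om)\\ \dim L=k}}\ \max_{0\neq u\in L}
\frac{\int_\Om|\Delta u|^2}{\int_\Om|\grad u|^2}.
\end{equation}

\emph{Payne's conjecture} is the inequality
\begin{equation}\label{eq:payne}
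\lambda_{k+1}\leq\Lambda_k,\qquad k\geq1.
\end{equation}
It goes back to the paper \cite{Payne1955} on planar domains; for its $d$-dimensional form see \cite{BL26}. The case $k=1$ is due to Payne and Friedlander \cite{Payne1955,Friedlander2004}, and is known in all dimensions. Levitin and Polterovich \cite{LP26} recently settled all odd $k$ in the plane. They used the Cauchy--Riemann operator and the fact that a skew-symmetric matrix of odd size is singular, and they noted that they had no replacement for this operator when $d\geq3$.

Even indices are of a different nature. Inequality \eqref{eq:payne} is false at each of them on an interval \cite[Section~4]{BLPS2021}. It is false at $k=2$ on long flat cylinders, and at $k=d+1$ on the $d$-dimensional hemisphere \cite{BL26,LP26}. As far as we know, there has been no even $k$ and no dimension in which \eqref{eq:payne} was established for all Euclidean domains, and for $d\geq3$ the same is true of every $k\geq2$.

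Our main result shows that the conjecture is true at any given index once the dimension is large.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every bounded open set $\Om\subset\R^d$ and every $k\geq1$ with $d\geq Ck^4$,
\[
\lambda_{k+1}(\Om)\leq\Lambda_k(\Om).
\]
\end{theorem}

The inequality is sharp for each $k$, with equality for a union of $k$ disjoint equal balls. For sets of revolution, the same method removes the restriction on the index.

\begin{theorem}\label{thm:revolution}
There is an absolute constant $C$ with the following property. Let $p\geq1$, $n\geq2$, and let $\Om\subset\R^p\times\R^n$ be a bounded open set invariant under all rotations of $\R^n$.
\begin{enumerate}
\item[\textup{(i)}] If $n\geq Cp^4$, then \eqref{eq:payne} holds for every $k$.
\item[\textup{(ii)}] Whatever $n$ is, \eqref{eq:payne} holds for every $k$ such that $\Lambda_k\geq Cp^8\lambda_1$.
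\end{enumerate}
\end{theorem}

Taking $p=1$, we obtain the full conjecture for all solids of revolution in sufficiently high dimension. In $\R^3$, a solid of revolution can violate it only below a universal multiple of $\lambda_1$.

When the symmetry fixes no direction, a short algebraic argument works in low dimensions as well.

\begin{theorem}\label{thm:circular}
Let $\Om\subset\R^d$ be a bounded open set.
\begin{enumerate}
\item[\textup{(i)}] If $\R^d=\C^n$ and $\er^{\ir\theta}\Om=\Om$ for all $\theta\in\R$, then \eqref{eq:payne} holds for every $k$.
\item[\textup{(ii)}] If $\Om=-\Om$, then \eqref{eq:payne} holds for every odd $k$.
\end{enumerate}
\end{theorem}

We start, as in \cite{LP26}, from the span $E$ of the first $k$ buckling eigenfunctions and the form $q[f]=\int_\Om|\grad f|^2-t\int_\Om|f|^2$. If $\Lambda_k<t<\lambda_{k+1}$, then $E$ is a maximal negative subspace for $q$, while $\sum_jq[\partial_ju]<0$ for $0\neq u\in E$. The components of the derivatives $\partial_ju$ along $E$ must therefore outweigh their components orthogonal to $E$. We show that the opposite happens. When $k$ is small compared with $d$, the derivatives in most directions are $q$-orthogonal to $E$; we call these directions transverse. Any other derivative $\partial_z$ is the commutator of a transverse derivative $\partial_y$ with the rotation $y\partial_z-z\partial_y$. This bounds the component of $\partial_zu$ along $E$ in terms of $\partial_y$, and the freedom to choose $y$ among almost $d$ directions gains a power of $d$.

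The set $\Om$ may consist of distant, weakly coupled pieces, so the coordinates $y$ and $z$ cannot be used as they stand. We replace them by plane waves whose frequency is tuned to the size of the quantity being estimated. Trial functions made from coordinates and eigenfunctions originate in the work of Payne, P\'olya and Weinberger \cite{PPW}, and plane waves were used in this role by Harrell and Stubbe \cite{HS}.

We do not settle the conjecture in full. In particular, the even indices for general planar domains remain open; Remark~\ref{rem:limits} explains where our argument stops. We have not computed the constant $C$.

\section{Proofs of the main theorems}

\subsection{The variational setting}\label{subsec:setting}

Functions are complex-valued and are extended by zero outside $\Om$. The inner product and the norm of $L^2$ are denoted by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. For $a\in\R^d$ we put
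\[
D_a:=-\ir\,a\cdot\grad,\qquad M_af:=\er^{\ir a\cdot x}f,
\]
and we abbreviate $D_{e_j}$ to $D_j$ when $e_1,\dots,e_d$ is an orthonormal basis. Let
\[
q(f,g):=\langle\grad f,\grad g\rangle-\langle f,g\rangle,\qquad q[f]:=q(f,f),\qquad
b[u]:=\|\Delta u\|^2-\|\grad u\|^2,
\]
where $f,g\in H_0^1(\Om)$ and $u\in H_0^2(\Om)$. The Fourier symbols of $q$ and $b$ are $\sigma(\xi):=|\xi|^2-1$ and $|\xi|^2\sigma=\sigma+\sigma^2$. Hence, for $u,v\in H_0^2(\Om)$,
\begin{equation}\label{eq:basic}
b[u]=\sum_{j=1}^dq[D_ju],\qquad q[u]\leq b[u],\qquad q(D_au,v)=q(u,D_av).
\end{equation}
A direct computation gives
\begin{equation}\label{eq:boost}
q(M_af,M_ag)=q(f,g)+2\langle D_af,g\rangle+|a|^2\langle f,g\rangle,
\end{equation}
and consequently
\begin{equation}\label{eq:current}
4\langle D_af,g\rangle=q(M_af,M_ag)-q(M_{-a}f,M_{-a}g).
\end{equation}

All our proofs are by contradiction. If \eqref{eq:payne} fails at $k$, then after a dilation
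\begin{equation}\label{eq:fail}
\Lambda_k<1<\lambda_{k+1}.
\end{equation}
We assume \eqref{eq:fail} for the rest of \S\ref{subsec:setting} and in \S\ref{subsec:transverse}. Let $E$ and $F$ be the complex spans of the first $k$ buckling eigenfunctions and of the first $k$ Dirichlet eigenfunctions, respectively. The form $b$ is negative definite on $E$, and so is $q$ by \eqref{eq:basic}. Thus $\lambda_k<1$, the form $q$ is negative definite on $F$, and
\[
\eps:=1-\lambda_1>0.
\]

Let $L$ be either $E$ or $F$, and let $P_L$ be the $q$-orthogonal projection of $H_0^1(\Om)$ onto $L$. Since $\lambda_{k+1}>1$, there is no negative subspace of dimension $k+1$, and therefore $q\geq0$ on the kernel of $P_L$. As is customary for indefinite inner products \cite{Bognar}, we introduce the Hilbert seminorm
\[
|f|_L^2:=q[f-P_Lf]-q[P_Lf]=q[f]+2|P_Lf|_L^2 .
\]
It satisfies
\begin{equation}\label{eq:CS}
|q(f,g)|\leq|f|_L\,|g|_L,\qquad
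|P_Lf|_L=\max\{|q(f,h)|:\ h\in L,\ |h|_L=1\},
\end{equation}
and, by \eqref{eq:boost},
\begin{equation}\label{eq:pm}
|M_af|_L^2+|M_{-a}f|_L^2=2q[f]+2|a|^2\|f\|^2+2|P_LM_af|_L^2+2|P_LM_{-a}f|_L^2 .
\end{equation}
The projection $P_F$ is also the $L^2$-orthogonal one, which implies
\begin{equation}\label{eq:Fnorm}
|f|_F^2\leq q[f]+2\eps\|f\|^2 .
\end{equation}

Our first lemma says that no single direction carries much of the gradient of a function with $b[u]\leq0$.

\begin{lemma}\label{lem:direction}
For every $u\in H_0^2(\Om)$ and every unit vector $e$,
\begin{equation}\label{eq:direction}
2\eps\|D_eu\|^2\leq q[D_eu]+\eps q[u]+2\eps^2\|u\|^2 .
\end{equation}
Suppose in addition that $b[u]\leq0$, and that $q[D_eu]\geq0$ for all $e$ in a subspace $U\subset\R^d$ with $\codim U\leq r$, where $r\geq1$. Then, in any orthonormal basis adapted to $U\oplus U^\perp$,
\begin{equation}\label{eq:few}
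b[u]\geq-2r\eps^2\|u\|^2,\qquad
\sum_{e_j\in U}q[D_ju]\leq2r\eps^2\|u\|^2,\qquad
\max_jq[D_ju]\leq2r\eps^2\|u\|^2,
\end{equation}
and for every unit vector $e\in\R^d$,
\begin{equation}\label{eq:isotropy}
\|D_eu\|^2\leq4r\eps\|u\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha=\sqrt\eps$ and $f_\pm=M_{\pm\alpha e}(D_e\mp\alpha)u\in H_0^1(\Om)$. By the definition of $\eps$, we have $q[f_\pm]+\eps\|f_\pm\|^2\geq0$. With $\zeta=e\cdot\xi$, the left-hand side is the integral of $|\widehat u|^2$ against $(\zeta\mp\alpha)^2(\sigma\pm2\alpha\zeta+2\eps)$. The average of these two symbols is
\[
\zeta^2\sigma+\eps\sigma+2\eps^2-2\eps\zeta^2,
\]
and \eqref{eq:direction} follows.

If $b[u]\leq0$, then $q[u]\leq0$, and \eqref{eq:direction} gives $q[D_ju]\geq-2\eps^2\|u\|^2$ for every $j$. In the sum $b[u]=\sum_jq[D_ju]\leq0$ at most $r$ terms are negative, none of them with $e_j\in U$. This proves \eqref{eq:few}. Returning to \eqref{eq:direction}, we get $\|D_eu\|^2\leq(r+1)\eps\|u\|^2$ for all unit vectors in $U$ and in $U^\perp$, and \eqref{eq:isotropy} follows from the triangle inequality.
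\end{proof}

The second lemma is a matrix version of the argument of \cite{PPW}.

\begin{lemma}\label{lem:coordinate}
Let $e$ be a unit vector, let $y=e\cdot x$, and assume that $yF$ is $L^2$-orthogonal to $F$. Then
\begin{equation}\label{eq:coordinate}
|P_F(M_{\gamma e}-1)f|_F\leq|\gamma|\,\|f\|\qquad\text{for all }f\in H_0^1(\Om),\ \gamma\in\R .
\end{equation}
Moreover, $\eps\leq4\|D_e\varphi_1\|^2$, where $\varphi_1$ is a normalised first Dirichlet eigenfunction.
\end{lemma}

\begin{proof}
Let $A$ be the restriction of $1+\Delta$ to $F$. It is positive definite, and $|\varphi|_F=\|A^{1/2}\varphi\|$ on $F$. For $\varphi\in F$ we have $P_F(y\varphi)=0$, and so
\[
0\leq q[y\varphi]=\operatorname{Re}q(y^2\varphi,\varphi)+\|\varphi\|^2=\|\varphi\|^2-\operatorname{Re}\langle y^2\varphi,A\varphi\rangle .
\]
Applied to $\varphi_s=\er^{-sA}\varphi$, this reads $-\frac{\dr}{\dr s}\|y\varphi_s\|^2\leq2\|\varphi_s\|^2$. Integrating over $s>0$, we find
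\[
\|y\varphi\|\leq\|A^{-1/2}\varphi\|,\qquad\varphi\in F .
\]
By duality, $\|A^{1/2}P_F(yg)\|\leq\|g\|$ for $g\in L^2(\Om)$. The choice $g=y^{-1}(\er^{\ir\gamma y}-1)f$ yields \eqref{eq:coordinate}. Finally, $\|y\varphi_1\|^2\leq1/\eps$, and integration by parts gives $1\leq2\|y\varphi_1\|\,\|D_e\varphi_1\|$.
\end{proof}

\subsection{Transverse directions}\label{subsec:transverse}

We call a subspace $V\subset\R^d$ \emph{transverse} if, for every $e\in V$,
\[
P_F\bigl((e\cdot x)\varphi\bigr)=0\quad\text{for all }\varphi\in F,
\qquad
P_ED_eu=P_FD_eu=0\quad\text{for all }u\in E .
\]
For $u\in E$ we write
\[
V_u:=\{e\in\R^d:\ P_ED_eu=0\}.
\]
This subspace contains every transverse subspace, and $q[D_eu]=|D_eu|_E^2\geq0$ for $e\in V_u$. We also set $S:=\{u\in E:\ |u|_E=1\}$.

Theorems~\ref{thm:main} and~\ref{thm:revolution} will both be deduced from the following statement.

\begin{prop}\label{prop:key}
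Assume \eqref{eq:fail}. Let $V$ be a transverse subspace, and let $r\geq1$ be such that
\begin{enumerate}
\item[\textup{(a)}] $\codim V\leq r^2$, and $\codim V_u\leq r$ for every $u\in E$;
\item[\textup{(b)}] $b[u]\geq-2r\eps^2\|u\|^2$ for every $u\in H_0^2(\Om)$;
\item[\textup{(c)}] for some unit vector $e_0\in V$,
\[
\max_{u\in S}q[D_{e_0}u]\leq\frac rd\,\max_{u\in S}\sum_{e_j\in V}q[D_ju],
\]
the sum being taken over an orthonormal basis of $V$.
\end{enumerate}
Then $d<C_0r^4$, where $C_0$ is an absolute constant.
\end{prop}

\begin{proof}
We suppose that $d\geq C_0r^4$ and reach a contradiction for large $C_0$. The notation $X\lesssim Y$ means that $X\leq CY$ with an absolute constant $C$ independent of $C_0$.

We have $\dim V\geq d/2$. Summing the last inequality of Lemma~\ref{lem:coordinate} over an orthonormal basis of $V$ and using $\|\grad\varphi_1\|<1$, we obtain
\begin{equation}\label{eq:eps}
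\eps\leq8/d .
\end{equation}
By (a), the estimates \eqref{eq:few} and \eqref{eq:isotropy} hold for every $u\in E$, with $U=V_u\supset V$.

\medskip\noindent
\emph{Step 1: $E$ is uniformly negative.} We claim that
\begin{equation}\label{eq:uniform}
\|u\|^2\leq d\,|u|_E^2,\qquad u\in E .
\end{equation}
Let $u\in E$ and $\|u\|=1$. Then $1-\eps\leq\|\grad u\|^2\leq1$, and $|u|_F\lesssim d^{-1/2}$ by \eqref{eq:Fnorm}. Fix a unit vector $e\in V$ and put
\[
\gamma=1/d,\qquad M=M_{\gamma e},\qquad\psi=D_eu,\qquad v_\pm=(M^{\pm1}-1)u .
\]
Since $P_F\psi=0$, we have $|\psi|_F^2=q[\psi]$, and \eqref{eq:pm} together with \eqref{eq:coordinate} gives
\begin{equation}\label{eq:Mpsi}
|M^{\pm1}\psi|_F^2\leq2|\psi|_F^2+6\gamma^2\|\psi\|^2 .
\end{equation}
Next, by Plancherel's theorem,
\[
b[Mu]+b[M^{-1}u]=2b[u]+\gamma^2\bigl(4\|\grad u\|^2+8\|\psi\|^2+2\gamma^2-2\bigr)\leq12\gamma^2 .
\]
By the parallelogram law, the four numbers $b[(M^{\pm1}-1)u]$ and $b[(M^{\pm1}+1)u]$ have sum at most $24\gamma^2$. By (b), each of them is at least $-8r\eps^2$. Therefore $q[v_\pm]\leq b[v_\pm]\lesssim r/d^2$. As $|P_Fv_\pm|_F\leq\gamma$ by \eqref{eq:coordinate}, we conclude that
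\begin{equation}\label{eq:v}
|v_\pm|_F\lesssim\sqrt r/d .
\end{equation}

We now use $M^{\pm1}\psi=(D_e\mp\gamma)M^{\pm1}u$, the last relation in \eqref{eq:basic}, and $q(\psi,u)=0$, to write
\[
q(M^{\pm1}u,M^{\pm1}\psi)=\mp\gamma q[u]+q(v_\pm,M^{\pm1}\psi)+q(\psi,v_\pm)\mp\gamma q(u,v_\pm).
\]
According to \eqref{eq:current}, the difference of the two left-hand sides is $4\gamma\|\psi\|^2$. We divide by $\gamma$ and estimate the last three terms by \eqref{eq:CS}, \eqref{eq:Mpsi} and \eqref{eq:v}. This gives
\begin{equation}\label{eq:virial}
\Bigl|\,2\|\psi\|^2-|u|_E^2\Bigr|\lesssim\sqrt r\,\bigl(|\psi|_F+d^{-1}\|\psi\|+d^{-3/2}\bigr).
\end{equation}
Let $e$ run through an orthonormal basis of $V$. By \eqref{eq:few} and the Cauchy--Schwarz inequality, the sum of the numbers $|\psi|_F$ is $\lesssim\sqrt{r/d}$, and the sum of the numbers $\|\psi\|$ is at most $\sqrt d$. So the right-hand sides of \eqref{eq:virial} have sum $\lesssim r/\sqrt d$. By (a) and \eqref{eq:isotropy}, the sum of the numbers $\|\psi\|^2$ is at least $1-\eps-4r^3\eps$. Hence $(\dim V)\,|u|_E^2\geq1$ for large $C_0$, which proves \eqref{eq:uniform}.

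\medskip\noindent
\emph{Step 2: multiplication by plane waves.} Let $h\in S$. Then $\|h\|^2\leq d$, and \eqref{eq:isotropy} gives $\|D_eh\|^2\leq32r$ for every unit vector $e$. By (c) and \eqref{eq:few} we have $q[D_{e_0}h]\leq2r^2\eps^2$, so \eqref{eq:direction} yields $\|D_{e_0}h\|^2\leq r^2\eps+d\eps\leq9$. Thus
\begin{equation}\label{eq:kappa}
\|D_eh\|\leq6\sqrt r,\qquad\|D_{e_0}h\|\leq3,\qquad h\in S .
\end{equation}
Also $|h|_F\leq4$ by \eqref{eq:Fnorm}. It follows from \eqref{eq:CS} that $|P_Ef|_E\leq4|f|_F$ for all $f\in H_0^1(\Om)$, whence
\begin{equation}\label{eq:EF}
|f|_E^2\lesssim|f|_F^2\leq q[f]+2\eps\|f\|^2 .
\end{equation}

Let $e$ be a unit vector, and let $\kappa\geq1$ be an upper bound for $\|D_eh\|$ on $S$. We claim that, for all $f\in H_0^1(\Om)$,
\begin{equation}\label{eq:multiplier}
|M_{\alpha e}f|_E\lesssim|f|_E+\kappa|\alpha|\,\|f\|\qquad\text{whenever }\kappa|\alpha|\leq d^{-1/2}.
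\end{equation}
Indeed, put $a=\alpha e$ and take $h\in S$. By \eqref{eq:boost}, $q[M_{-a}h]\leq2\kappa|\alpha|\sqrt d+\alpha^2d\leq3$, and so $|M_{-a}h|_E\lesssim1$ by \eqref{eq:EF}. Another application of \eqref{eq:boost} shows that
\[
q(M_af,h)=q(f,M_{-a}h)+\bigl\langle M_af,\,(2\alpha D_e-\alpha^2)h\bigr\rangle ,
\]
and $\|(2\alpha D_e-\alpha^2)h\|\leq3\kappa|\alpha|$. Maximising over $h$, we get $|P_EM_af|_E\lesssim|f|_E+\kappa|\alpha|\,\|f\|$. The same is true with $-a$ in place of $a$, and \eqref{eq:multiplier} follows from \eqref{eq:pm}.

\medskip\noindent
\emph{Step 3: choice of the frequency.} Define $w\geq0$ by
\[
w^2:=\max_{u\in S}\sum_{j=1}^d|D_ju|_E^2 .
\]
The sum does not depend on the orthonormal basis, and $w>0$ because $\sum_jq[D_ju]<0$ on $S$. In a basis adapted to $V_u\oplus V_u^\perp$, the terms with $e_j\in V_u$ have sum $\lesssim r/d$ by \eqref{eq:few} and \eqref{eq:uniform}. Each of the remaining terms, of which there are at most $r$, is $\lesssim r/d$ by \eqref{eq:EF}, \eqref{eq:few} and \eqref{eq:kappa}. Hence $w\lesssim r/\sqrt d$. From now on we take
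\[
\gamma:=w\,d^{-1/4},\qquad M:=M_{\gamma e_0}.
\]
Then $\gamma\lesssim rd^{-3/4}$, so that $3\gamma\leq d^{-1/2}$ for large $C_0$. Thus \eqref{eq:multiplier} applies to $M^{\pm1}$ with $\kappa=3$. Note also that $\sqrt r\,\gamma\leq w$. By (c), for every $h\in S$ and every unit vector $e$,
\begin{equation}\label{eq:sizes}
|D_eh|_E\leq w,\qquad|D_{e_0}h|_E\leq w\sqrt{r/d}\leq\gamma .
\end{equation}

\medskip\noindent
\emph{Step 4: the commutator identity.} Let $u,h\in S$, let $e$ be a unit vector orthogonal to $e_0$, and write
\[
g=D_eu,\qquad g'=D_eh,\qquad\psi=D_{e_0}u,\qquad\psi'=D_{e_0}h .
\]
Then
\begin{equation}\label{eq:identity}
\gamma\,q(Mg,h)=q(Mg,\psi')-q(\psi,M^{-1}g')-2\gamma\langle M\psi,D_e\psi'\rangle+\gamma^2\langle M\psi,g'\rangle .
\end{equation}
To see this, put $\eta=e_0\cdot\xi$. By Plancherel's theorem, each of the five terms is the integral of a polynomial against
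\[
(e\cdot\xi)\,\widehat u(\xi-\gamma e_0)\,\overline{\widehat h(\xi)}\,\dr\xi ,
\]
and \eqref{eq:identity} reduces, term by term, to the elementary relation
\[
\gamma\sigma(\xi)=\eta\,\sigma(\xi)-(\eta-\gamma)\,\sigma(\xi-\gamma e_0)-2\gamma\,\eta(\eta-\gamma)+\gamma^2(\eta-\gamma).
\]
All the integrals converge absolutely, since $u,h\in H^2(\R^d)$.

We show that each term on the right of \eqref{eq:identity} is $\lesssim\sqrt r\,\gamma^2$ in modulus. For the last one, this is immediate from \eqref{eq:kappa}. By \eqref{eq:multiplier}, \eqref{eq:kappa} and \eqref{eq:sizes}, both $|Mg|_E$ and $|M^{-1}g'|_E$ are $\lesssim w+\sqrt r\,\gamma\leq2w$. So the first two terms are $\lesssim w^2\sqrt{r/d}=\sqrt r\,\gamma^2$. For the third one, let $\alpha=\gamma/(6\sqrt r)$ and $Z=M_{\alpha e}$. By \eqref{eq:current},
\[
4\alpha\langle M\psi,D_e\psi'\rangle=q(ZM\psi,Z\psi')-q(Z^{-1}M\psi,Z^{-1}\psi').
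\]
We have $|\psi|_E,|\psi'|_E\leq\gamma$ and $\|\psi\|,\|\psi'\|\leq3$. Applying \eqref{eq:multiplier} to $M$ with $\kappa=3$, and to $Z^{\pm1}$ with $\kappa=6\sqrt r$, we find that $|Z^{\pm1}M\psi|_E$ and $|Z^{\pm1}\psi'|_E$ are $\lesssim\gamma$. Therefore $|\langle M\psi,D_e\psi'\rangle|\lesssim\gamma^2/\alpha\lesssim\sqrt r\,\gamma$, as required.

Thus $|q(Mg,h)|\lesssim\sqrt r\,\gamma$ for all $h\in S$. The argument is unchanged if $e_0$ is replaced by $-e_0$, and so
\begin{equation}\label{eq:small}
|P_EM^{\pm1}g|_E\lesssim\sqrt r\,\gamma .
\end{equation}

\medskip\noindent
\emph{Step 5: conclusion.} From \eqref{eq:pm}, \eqref{eq:kappa} and \eqref{eq:small} we get $|Mg|_E^2\leq2q[g]+Cr\gamma^2$. On the other hand, \eqref{eq:multiplier} applied to $g=M^{-1}(Mg)$ gives $|g|_E^2\lesssim|Mg|_E^2+r\gamma^2$. Consequently there are absolute constants $c\in(0,1)$ and $C$ such that
\begin{equation}\label{eq:coercive}
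q[D_eu]\geq c\,|D_eu|_E^2-Cr\gamma^2\qquad\text{for all }u\in S\text{ and all unit }e\perp e_0 .
\end{equation}
Choose $u\in S$ realising the maximum $w^2$, and a basis adapted to $V_u\oplus V_u^\perp$. If $e_j\in V_u$, then $q[D_ju]=|D_ju|_E^2$. The other basis vectors, at most $r$ in number, are orthogonal to $e_0\in V_u$, and \eqref{eq:coercive} applies to them. Summing over $j$,
\[
0>b[u]\geq c\,w^2-Cr^2\gamma^2=w^2\bigl(c-Cr^2d^{-1/2}\bigr).
\]
Since $d\geq C_0r^4$, this is impossible for large $C_0$.
\end{proof}

\subsection{Arbitrary open sets and sets of revolution}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \eqref{eq:fail}. We have to show that $d<Ck^4$, and may suppose that $d\geq6k^2$. Take real bases $u_1,\dots,u_k$ of $E$ and $\varphi_1,\dots,\varphi_k$ of $F$. The $3k^2$ real linear conditions
\[
\langle(e\cdot x)\varphi_i,\varphi_j\rangle=q(e\cdot\grad u_i,u_j)=q(e\cdot\grad u_i,\varphi_j)=0,\qquad1\leq i,j\leq k,
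\]
define a transverse subspace $V$ with $\codim V\leq3k^2\leq d/2$. We check the hypotheses of Proposition~\ref{prop:key} with $r=2k$.

The space $V_u$ is the kernel of a real linear map from $\R^d$ to $E\simeq\R^{2k}$, which gives (a). It suffices to verify (b) for real $u$ with $b[u]\leq0$. For such $u$, the condition $P_FD_eu=0$ defines a subspace of codimension at most $k$ on which $q[D_eu]\geq0$, so (b) follows from \eqref{eq:few}.

For (c), denote by $\tau$ the maximum on its right-hand side. The forms $u\mapsto q[D_ju]$, $e_j\in V$, are nonnegative on the $k$-dimensional Hilbert space $(E,|\cdot|_E)$, and their traces have sum at most $k\tau$. One of them therefore has trace, and hence norm, at most $k\tau/\dim V\leq2k\tau/d$.

Proposition~\ref{prop:key} now gives $d<16C_0k^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:revolution}]
Write the points of $\R^p\times\R^n$ as $(x',y)$, and call a function \emph{radial} if it depends only on $x'$ and $|y|$. For $m\geq2$, let $\Om_m\subset\R^p\times\R^m$ be the set of revolution with the same profile as $\Om=\Om_n$. Let $N_D(m)$ and $N_B(m)$ count the Dirichlet and the buckling eigenvalues of $\Om_m$ that lie below $1$ and come from radial eigenfunctions. By \eqref{eq:basic}, $N_B(m)\leq N_D(m)$.

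We recall the standard separation of variables. Let $Y$ be a homogeneous harmonic polynomial of degree $\ell$ on $\R^m$. Up to a constant factor, the map $f\mapsto fY$ is an $L^2$-isometry from radial functions on $\Om_{m+2\ell}$ to functions on $\Om_m$, and it intertwines the Laplacians. Finite sums of such products, with $f$ smooth and compactly supported, are dense in $H_0^1(\Om_m)$ and in $H_0^2(\Om_m)$. Thus each of the two spectra of $\Om_m$ is the union over $\ell\geq0$ of the corresponding radial spectra of $\Om_{m+2\ell}$, repeated according to the dimension of the space of such polynomials $Y$.

Assume \eqref{eq:fail} for $\Om$. Then both problems have exactly $k$ eigenvalues below $1$, which forces
\[
N_B(n+2\ell)=N_D(n+2\ell)\qquad\text{for all }\ell\geq0 .
\]
Let $m$ be the largest of the numbers $n+2\ell$ for which $k':=N_D(m)$ is positive. On $\Om_m$, all eigenfunctions of either problem with eigenvalue below $1$ are radial, and $1$ is not a Dirichlet eigenvalue. Hence
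\[
\Lambda_{k'}(\Om_m)<1<\lambda_{k'+1}(\Om_m),
\]
and the associated spaces $E$ and $F$ consist of radial functions.

We apply Proposition~\ref{prop:key} to $\Om_m$, with $V=\{0\}\times\R^m$ and $r=p+1$. This subspace is transverse by parity in $y$, and (a) is clear. For (b), split $u$ into its radial part $u_0$ and the remainder $u_1$; the two are orthogonal both in $L^2$ and with respect to $b$. Since $P_Fu_1=0$, we have $b[u_1]\geq q[u_1]\geq0$. Since $P_FD_eu_0=0$ for $e\in V$, Lemma~\ref{lem:direction} gives $b[u_0]\geq-2r\eps^2\|u_0\|^2$. Finally, for radial $u$ the value $q[D_eu]$ is the same for all unit $e\in V$, and $1/m\leq(p+1)/(p+m)$. So (c) holds too. We conclude that
\begin{equation}\label{eq:top}
n\leq m<C_0(p+1)^4,
\end{equation}
which proves (i).

For (ii), let $\mu_j=\lambda_1(\Om_j)$, and let $\varphi$ be a normalised radial eigenfunction for $\mu_j$. Integration by parts gives
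\[
\sum_{i=1}^j\|\grad(y_i\varphi)\|^2=\mu_j\bigl\||y|\varphi\bigr\|^2+j,
\qquad
j\leq2\sqrt{\mu_j}\,\bigl\||y|\varphi\bigr\| .
\]
The functions $y_i\varphi$ are trial functions of degree $\ell=1$, and so $\mu_{j+2}\leq(1+4/j)\mu_j$. As $N_D(m+2)=0$, multiplying these inequalities for $j=n,n+2,\dots,m$ yields
\[
\Lambda_k(\Om)<1\leq\mu_{m+2}\leq\frac{(m+2)(m+4)}{n(n+2)}\,\lambda_1(\Om).
\]
Together with \eqref{eq:top}, this proves (ii).
\end{proof}

\begin{remark}\label{rem:cylinder}
High dimension alone is not responsible for Theorem~\ref{thm:main}. The cylinder computation of \cite{BL26} is unchanged when the short circle is replaced by a small flat torus, so \eqref{eq:payne} fails at $k=2$ on flat manifolds with boundary of every dimension. The Euclidean feature that we use is the availability of the multipliers $\er^{\ir a\cdot x}$ for arbitrarily small $a$ in every direction.
\end{remark}

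\begin{remark}\label{rem:limits}
The proof of Theorem~\ref{thm:main} needs the dimension in two ways: to produce transverse directions, and to make the error in Step~5 small. In the plane neither is available. Even for large $d$, the method cannot reach $k=d+1$ without a new idea. Indeed, for the ball $\Lambda_{d+1}=\lambda_{d+2}$, and the first $d+1$ Dirichlet eigenfunctions admit no transverse direction.
\end{remark}

\subsection{The de Rham viewpoint and circular sets}

In \cite{LP26}, the operator $\partial_1+\ir\partial_2$ turns the buckling form into the Dirichlet form. In any dimension the operator $\dr+\dr^*$ does the same, at the price of working with differential forms. Forms have been used in a similar way to compare Neumann and Dirichlet eigenvalues; see \cite{Rohleder2025} and the references in \cite[\S2.2]{LP26}. In place of a parity condition, we obtain a condition on characters.

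\begin{prop}\label{prop:character}
Assume \eqref{eq:fail}, and let $R\in\mathrm O(d)$ map $\Om$ onto itself. Let $\chi(R)$ be the trace of the operator $u\mapsto u\circ R^{-1}$ on $E$. Then
\[
\chi(R)\det(I-R)=0 .
\]
\end{prop}

\begin{proof}
Both $E$ and $F$ are invariant under $R$, because each is spanned by all the eigenfunctions with eigenvalue below $1$. Let $\mathcal A^+$ and $\mathcal A^-$ be the even and the odd parts of the exterior algebra of $\C^d$; they have the same dimension. We extend $q$, $b$ and $P_F$ to differential forms componentwise.

The symbol of $T:=\dr+\dr^*$ is a Hermitian matrix with square $|\xi|^2I$. Hence $q[Tu]=b[u]<0$ for $0\neq u\in E\otimes\mathcal A^+$. As $q\geq0$ on the kernel of $P_F$, the map
\[
P_FT:\ E\otimes\mathcal A^+\to F\otimes\mathcal A^-
\]
is injective, and therefore bijective. For the same reason, $P_F:E\to F$ is bijective. Both maps commute with the action of $R$. Taking traces, we obtain
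\[
\chi(R)\bigl(\operatorname{tr}_{\mathcal A^+}R-\operatorname{tr}_{\mathcal A^-}R\bigr)=0,
\]
and the expression in brackets is $\det(I-R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circular}]
Assume \eqref{eq:fail}. In case (i), Proposition~\ref{prop:character} gives $\chi(\er^{\ir\theta})=0$ for $0<\theta<2\pi$. This is absurd, since $\chi(\er^{\ir\theta})\to k$ as $\theta\to0$. In case (ii) it gives $\chi(-I)=0$. The even and the odd parts of $E$ then have equal dimensions, so $k$ is even.
\end{proof}

\begin{remark}
If $\Om$ is invariant under a finite group $G\subset\mathrm O(d)$ acting freely on the unit sphere, then \eqref{eq:payne} can fail only when $|G|$ divides $k$. Indeed, $\chi$ vanishes off the identity, so $k/|G|$ is the dimension of the space of invariant functions in $E$. Combined with \cite{LP26}, this shows that for a planar set with $N$-fold rotational symmetry only the common multiples of $2$ and $N$ remain in question. For an earlier use of rotational symmetry in this problem, at $k=1$, see \cite{Friedlander2004}.
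\end{remark}

\begin{thebibliography}{BLPS21}

\bibitem[Bog74]{Bognar}
J. Bogn\'ar, \emph{Indefinite inner product spaces}, Springer, 1974.

\bibitem[BL26]{BL26}
D. Buoso and V. Lotoreichik, \emph{A note on the failure of Payne's inequality on manifolds with boundary}, preprint (2026), arXiv:2610.20097.

\bibitem[BLPS21]{BLPS2021}
D. Buoso, P. Luzzini, L. Provenzano, and J. Stubbe, \emph{On the spectral asymptotics for the buckling problem}, J. Math. Phys. \textbf{62} (2021), 121501; arXiv:2104.11686.

\bibitem[Fri04]{Friedlander2004}
L. Friedlander, \emph{Remarks on the membrane and buckling eigenvalues for planar domains}, Mosc. Math. J. \textbf{4} (2004), 369--375.

\bibitem[HS11]{HS}
E. M. Harrell II and J. Stubbe, \emph{Trace identities for commutators, with applications to the distribution of eigenvalues}, Trans. Amer. Math. Soc. \textbf{363} (2011), 6385--6405.

\bibitem[LP26]{LP26}
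M. Levitin and I. Polterovich, \emph{Payne's conjecture for buckling eigenvalues of odd index}, preprint (2026), arXiv:2609.12235.

\bibitem[Pay55]{Payne1955}
L. E. Payne, \emph{Inequalities for eigenvalues of membranes and plates}, J. Rational Mech. Anal. \textbf{4} (1955), 517--529.

\bibitem[PPW56]{PPW}
L. E. Payne, G. P\'olya, and H. F. Weinberger, \emph{On the ratio of consecutive eigenvalues}, J. Math. and Phys. \textbf{35} (1956), 289--298.

\bibitem[Roh25]{Rohleder2025}
J. Rohleder, \emph{Inequalities between Neumann and Dirichlet Laplacian eigenvalues on planar domains}, Math. Ann. (2025).

\end{thebibliography}

\end{document}
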